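\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hess}{\mathring{\nabla}^2}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{im}

\begin{document}
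\title{Sharp asymptotics of self-dual cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal rate at which a self-dual metric approaches a cylinder $\R\times Y^3$, with $Y$ of constant curvature, assuming only that it converges. For spherical and flat $Y$ the convergence is always exponential, after a change of coordinates and conformal factor. For $S^3/\Gamma$ the sharp exponent is $2$, $4$, $6$ or $10$, which refines the exponent $2$ of Ache and Viaclovsky. For hyperbolic $Y$, exponential convergence is automatic if and only if the hyperbolic holonomy is a local minimum of a reduced $SO(5,1)$ Chern--Simons functional. This fails for infinitely many rational homology spheres, over which we construct self-dual ends converging exactly like $t^{-1/2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

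On an oriented Riemannian four-manifold the Hodge star splits the two-forms as $\Lambda^2_+\oplus\Lambda^2_-$. The Weyl curvature splits accordingly as $W=W^++W^-$, where $W^\pm$ is a section of $S^2_0(\Lambda^2_\pm)$. A metric is \emph{self-dual} if $W^-=0$. This depends only on the conformal class, so a punctured neighborhood of an orbifold point, an ALE end and the neck of a connected sum can all be viewed as pieces of a cylinder.

After the twistor construction of Donaldson and Friedman \cite{DF}, Floer \cite{Floer} and Kovalev and Singer \cite{KS} used this viewpoint to glue self-dual metrics. Ache and Viaclovsky \cite{AV} then computed the indicial roots of the linearized equation on cylinders whose cross-section has constant curvature. For spherical cross-sections they obtained the decay exponent $2$, and for hyperbolic ones they disproved a vanishing conjecture from \cite{KS}. In these works the metric is assumed to approach the cylinder exponentially. We drop that assumption, decide exactly when it holds automatically, and find the best exponent for each cross-section.

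Let $(Y,g_Y)$ be a closed connected oriented $3$-manifold of constant curvature $\kappa\in\{1,0,-1\}$, and let $\overline Y$ be $Y$ with the opposite orientation. Give $M=\R\times Y$ the metric $g_C=dt^2+g_Y$ and the orientation $dt\wedge dV_Y$, and put $Y_t=\{t\}\times Y$.

\begin{definition}
A \emph{self-dual end over $Y$} is a smooth self-dual metric $g$ on $[T_0,\infty)\times Y$ such that $g-g_C$ and its first three derivatives tend to zero as $t\to\infty$. Two ends are \emph{equivalent} if they are conformally diffeomorphic near infinity, preserving orientation. An end is \emph{AC of order $\sigma$} if $g-g_C$ and all its derivatives are $O(e^{-\sigma t})$. It is \emph{fast} if it is equivalent to an AC end of positive order, and \emph{slow} otherwise. Its \emph{energy} is
\[
\En(T)=\int_{\{t\ge T\}}|W|^2\,dV_g .
\]
\end{definition}

The coordinates of two equivalent ends satisfy $t'/t\to1$ (Lemma \ref{cap}). Hence the exponential or polynomial rate of decay of $\En$ is a conformal invariant.

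The linear theory is governed by the deformation complex
\[
\Gamma(T^*M)\xrightarrow{\ \K\ }\Gamma(S^2_0T^*M)\xrightarrow{\ \D\ }\Gamma(S^2_0\Lambda^2_-),
\]
where $\K$ is the conformal Killing operator and $\D$ is the linearization of $W^-$. With $\delta$ the divergence, $F=(\D,\delta)$ is elliptic of mixed order. An \emph{exponential solution} of a translation-invariant equation is one of the form $e^{\lambda t}$ times a polynomial in $t$. The exponents $\lambda$ that occur are the \emph{indicial roots}.

On $Y$ let $\curl=*d$ on $1$-forms. On trace-free divergence-free (TT) symmetric tensors let $(\curl B)_{ij}=\mathrm{Sym}_{ij}(\epsilon_{ikl}\nabla_kB_{lj})$.

\begin{definition}\label{tau}
Let $\beta$ range over the eigenvalues of $\curl$ on TT tensors. Let $\nu$ range over its eigenvalues on coclosed $1$-forms orthogonal to the Killing forms. Define $\tau=\tau(Y)$ to be the least positive number among the $-\mathrm{Re}(\beta\pm\sqrt\kappa)$ and the $-\nu$. Put $m=1$ if $\kappa=0$ and $-\tau$ is one of the $\beta$, and $m=0$ otherwise.
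\end{definition}

\begin{theorem}\label{main}
Let $Y$ have constant curvature.
\begin{enumerate}
\item[(a)] Every fast end over $Y$ is equivalent to one for which $g-g_C$ and all its derivatives are $O(t^me^{-\tau t})$.
\item[(b)] There is such an end with $\En(T)\asymp T^{2m}e^{-2\tau T}$. It is not equivalent to an AC end of any order greater than $\tau$.
\item[(c)] If an end over $Y$ is slow, then $Y$ is hyperbolic and $\En(T)$ is not $o(T^{-3})$.
\end{enumerate}
\end{theorem}

Here $\asymp$ means that the ratio is bounded above and below by positive constants. The threshold in (c) is attained, by Theorem \ref{examples}.

\subsection{Spherical cross-section}
For $Y=S^3/\Gamma$, let $\Gamma_\pm\subset SO(3)$ be the image of $\Gamma$ acting on $\Lambda^2_\pm\R^4$.

\begin{theorem}\label{sph}
Let $Y=S^3/\Gamma$. Then
\[
\tau(Y)=\begin{cases}2&\text{if $\Gamma_-$ is cyclic or dihedral,}\\ 4&\text{if $\Gamma_-$ is tetrahedral,}\\ 6&\text{if $\Gamma_-$ is octahedral,}\\ 10&\text{if $\Gamma_-$ is icosahedral,}\end{cases}
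\]
and $\tau(\overline Y)$ is given by the same rule applied to $\Gamma_+$.
\begin{enumerate}
\item[(a)] Every self-dual end over $Y$ is equivalent to an AC end of order $\tau(Y)$.
\item[(b)] On an AC end $g$ of positive order, every solution of $\D_g^*Z=0$ with $Z=o(e^{\tau(Y)t})$ satisfies $Z=O(e^{-\tau(\overline Y)t})$.
\end{enumerate}
All of these exponents are optimal.
\end{theorem}

Part (b) sharpens the gap for $\D^*$ in \cite[Theorem 1.4, Corollary 1.9]{AV}, where both exponents are $2$. The order $2$ in (a) corresponds to the known decay of scalar-flat ALE metrics \cite{TV,Streets,AV2}.

\subsection{Hyperbolic cross-section}
Let $Y$ be hyperbolic, with holonomy $\rho_0:\pi_1Y\to SO_0(3,1)\subset SO_0(5,1)$, and put $\fg=\so(5,1)$. Finite-dimensional reduction of the Chern--Simons functional at $\rho_0$ gives a real analytic function $f$ near the origin of $H^1(Y;\fg)$; see Section \ref{CSsec}. It satisfies $f(0)=0$, changes sign with the orientation of $Y$, and its critical points are the nearby flat connections.

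If $f\not\equiv0$, let $f_\ell$ be its leading homogeneous part, of degree $\ell$; otherwise put $\ell=\infty$. Always $\ell\ge3$, and $\ell\ge4$ if $b_1(Y)=0$. We write $\|g-g_C\|_{3,t}$ for the $C^3$ norm on $[t-1,t+1]\times Y$.

\begin{theorem}\label{hyp}
Let $Y$ be hyperbolic.
\begin{enumerate}
\item[(a)] Every self-dual end over $Y$ is fast if and only if $f\ge0$ near the origin. In particular, all ends over both $Y$ and $\overline Y$ are fast if and only if every class in $H^1(Y;\fg)$ is tangent to a smooth path of representations.
\item[(b)] There is $\epsilon>0$ such that, for every slow end, $\En(T)$ is $O(T^{-1-\epsilon})$ but not $o(T^{-\ell/(\ell-2)})$. Such an end is equivalent to one with
\[
c\,t^{-1/(\ell-2)}\le\|g-g_C\|_{3,t}\le C\,t^{-\epsilon}.
\]
\item[(c)] If $f_\ell$ takes a negative value, then there is a slow end with $\|g-g_C\|_{3,t}\asymp t^{-1/(\ell-2)}$ and $\En(T)\asymp T^{-\ell/(\ell-2)}$.
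\end{enumerate}
\end{theorem}

By \cite[Theorem 1.14]{AV}, which uses \cite{Kapovich}, infinitely many hyperbolic rational homology spheres have no trace-free Codazzi tensors. For these $H^1(Y;\fg)=0$, so all ends are fast. The opposite behavior also occurs. It shows that the failure of the Kovalev--Singer conjecture persists in the nonlinear equation.

\begin{theorem}\label{examples}
There are infinitely many hyperbolic rational homology $3$-spheres over which there is a self-dual end with
\[
\|g-g_C\|_{3,t}\asymp t^{-1/2},\qquad \En(T)\asymp T^{-2}.
\]
Each of them has a finite cover over which there is a self-dual end with $\|g-g_C\|_{3,t}\asymp t^{-1}$ and $\En(T)\asymp T^{-3}$.
\end{theorem}

By Theorem \ref{hyp}(b), these are the fastest rates possible for a slow end, among rational homology spheres and among all cross-sections respectively.

\subsection{Flat cross-section}
For flat $Y$ the linearized equation has nontrivial bounded solutions modulo gauge, but they produce no slow ends.

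\begin{theorem}\label{flat}
Every self-dual end over a flat $Y$ is fast. If $Y$ is a torus, the optimal decay is $te^{-\sqrt{\mu}\,t}$, where $\mu$ is the first positive eigenvalue of the Laplacian on functions.
\end{theorem}

\subsection{Remarks and outline of the paper}
Section \ref{linsec} rearranges the computations of \cite{AV}, keeping track of signs and discarding roots that come from diffeomorphisms. Kr\"oncke and Szab\'o \cite{KSz} make the same distinction for Ricci-flat cones. Section \ref{gaugesec} constructs a divergence-free gauge, in the spirit of \cite{CT}, without assuming a rate. Section \ref{cmsec} builds a center manifold by the standard cutoff method; compare \cite{Mielke}.

Section \ref{CSsec} studies the flow on the center manifold. Combining a center manifold, the Chern--Simons functional and the \L ojasiewicz inequality is the method of Morgan, Mrowka and Ruberman \cite{MMR} for instantons, following Simon \cite{Simon}. Slow convergence caused by non-integrability was found in other problems in \cite{AS,CCR}. Our structure group is noncompact, and the evolution is not given as a gradient flow; Lemma \ref{key} is the substitute. Section \ref{CSsec} also contains a decay result for arbitrary cross-sections, Proposition \ref{any}.

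The proofs of the general theorems are completed in Section \ref{proofsec}, and Section \ref{exsec} constructs the examples. They use colorings of right-angled polyhedra, as do the rational homology spheres of \cite{FKR}, together with bending \cite{JM}. Obstructed deformations of other representations of hyperbolic manifold groups appear in \cite{JM,KM}.

Our results concern ends. We do not show that the slow ends extend to complete self-dual manifolds. Theorem numbers in \cite{AV} refer to the arXiv version of January 2012.

\section{Indicial roots modulo gauge}\label{linsec}

A dot denotes $\partial_t$, and $a\odot b=a\otimes b+b\otimes a$. We write $\K_Y$ and $\hess$ for the conformal Killing operator and trace-free Hessian of $Y$. Since $\D$ annihilates multiples of $g_C$, we work modulo these, and write $\equiv$.

We use the following formulas from \cite[Theorem 3.3 and Section 4]{AV}; the Dirac-type operator there is $2\curl$. The operator $\curl$ is self-adjoint on TT tensors, with $\curl^2=-\Delta+3\kappa$. On coclosed $1$-forms, $\delta_Y\K_Y=4\kappa-\curl^2$. If $u$ is a function, $\alpha$ is coclosed and $B$ is TT on each slice, then
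\begin{multline}\label{D}
\D(u\,dt^2+dt\odot\alpha+B)\\
=-\tfrac12\hess u+\tfrac12\K_Y(\dot\alpha-\curl\alpha)-\tfrac12\big((\partial_t-\curl)^2-\kappa\big)B .
\end{multline}
The three terms on the right are $L^2$-orthogonal on each slice. The linearization $\D_+$ of $W^+$ is obtained by changing the sign of $\curl$. The spectra in Definition \ref{tau} are discrete and unbounded in both directions.

Call the triple $(u,\alpha,B)$ \emph{normal} if, in addition, on each slice $u$ is orthogonal to $\ker\hess$ and $\alpha$ is orthogonal to the Killing forms.

\begin{lemma}\label{normal}
Every symmetric tensor on $M$ can be written as
\[
h\equiv\K X+u\,dt^2+dt\odot\alpha+B
\]
with a unique normal triple. If $h$ is $e^{\lambda t}$ times a polynomial in $t$, then $X$ and the triple can be taken of the same form.
\end{lemma}

\begin{proof}
For $X=v\,dt+\omega$, the spatial trace-free part of $\K X$ is $\K_Y\omega$, and the mixed part is $\dot\omega+d_Yv$. Choose $\omega$ to make the spatial trace-free part of $h-\K X$ divergence-free. Then choose $v$ to make the mixed part coclosed.

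The Killing part of $\alpha$ and the mean of $u$ are removed by integrating in $t$. The kernel of $\hess$ contains nonconstant functions only for $Y=S^3$, where they are the first harmonics $\phi$. These are removed by solving an ordinary differential equation, since
\[
\K(a\,d\phi-\dot a\,\phi\,dt)\equiv2(a-\ddot a)\phi\,dt^2\qquad\text{for }a=a(t).
\]
Each step preserves the exponential-polynomial form.

For uniqueness, suppose a normal triple represents $\K(v\,dt+\omega)$. Then $B=\K_Y\omega$, so both vanish. Hence $\alpha=\dot\omega+d_Yv$ is a Killing form plus an exact form, so $\alpha=0$. Finally \eqref{D} gives $\hess u=0$, so $u=0$.
\end{proof}

Let $\curl B=\beta B$ and $\curl\alpha=\nu\alpha$ as in Definition \ref{tau}. We call the tensors
\begin{equation}\label{modes}
e^{(\beta\pm\sqrt\kappa)t}B,\qquad te^{\beta t}B\quad(\text{if }\kappa=0),\qquad e^{\nu t}\,dt\odot\alpha
\end{equation}
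\emph{modes}.

\begin{proposition}\label{roots}
\begin{enumerate}
\item[(a)] An exponential solution of $\D h=0$ is the sum of a term $\K X$ and a combination of modes, all with the same exponent.
\item[(b)] The indicial roots of $\D^*$ are the negatives of the exponents in \eqref{modes}. If $\kappa\neq0$, the corresponding solutions contain no powers of $t$.
\item[(c)] If $h$ is a decaying mode, then $\D_+h$ is nonzero and has the same leading order as $h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma \ref{normal} and \eqref{D}.

For (b), write $Z=\hess u+\K_Y\alpha+B$ with a normal triple. By the first paragraph of the last proof, it suffices to pair $Z$ with \eqref{D} for compactly supported data. Thus $\D^*Z=0$ if and only if
\[
u=0,\qquad(\partial_t+\curl)\alpha=0,\qquad\big((\partial_t+\curl)^2-\kappa\big)B=0.
\]

For (c), if $\lambda=\beta\pm\sqrt\kappa$, then $\D_+(e^{\lambda t}B)=-2\lambda\beta e^{\lambda t}B$. Also $\D_+(e^{\nu t}dt\odot\alpha)=\nu e^{\nu t}\K_Y\alpha$. For $\kappa=0$, the leading term of $\D_+(te^{\beta t}B)$ is $-2\beta^2te^{\beta t}B$.
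\end{proof}

\begin{remark}
The spectrum of $\curl$ need not be symmetric, and by Theorem \ref{sph} it is not for the Poincar\'e sphere. For such quotients the relation $\mathcal I=\mathcal I^*$ between the roots of $F$ and $F^*$ in \cite[Theorem 1.6]{AV} should be read as $\mathcal I=-\mathcal I^*$. For $\kappa=-1$, trace-free Codazzi tensors contribute the roots $\pm i$.
\end{remark}

We next describe the imaginary roots. Let $E$ be the real span of the modes with imaginary exponent. Then $E=0$ if $\kappa=1$. If $\kappa=0$, it consists of the tensors $B+tB'$ with $B,B'$ parallel and trace-free. If $\kappa=-1$, it consists of the tensors
\[
dt\odot\omega+\cos t\,B+\sin t\,B',
\]
where $\omega$ is harmonic and $B,B'$ are trace-free Codazzi tensors.

Let $\fk$ be the Lie algebra of $\R\times\mathrm{Isom}(Y)$, viewed as vector fields or $1$-forms on $M$. Let $\Pi$ be the slicewise $L^2$ projection onto $\fk$. For $\zeta\in\fk$ put
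\[
\T\zeta=\K(t\zeta)=dt\odot\zeta-\tfrac12\zeta(\partial_t)g_C .
\]
The \emph{flux} of $h$ through $Y_t$ is the functional $\zeta'\mapsto\int_{Y_t}h(\partial_t,\zeta')$ on $\fk$. It is independent of $t$ if $\delta h=0$. It vanishes on $E$, and it identifies $\T\fk$ with $\fk^*$.

\begin{lemma}\label{imag}
The operator $\Box=\delta\K$ commutes with $\Pi$ and has no imaginary indicial roots on $\ker\Pi$. The exponential solutions of $Fh=0$ with imaginary exponent span $E\oplus\T\fk$.
\end{lemma}

\begin{proof}
On $\fk$-valued functions, $\Box(c\,dt+\zeta_Y)=\frac32\ddot c\,dt+\ddot\zeta_Y$. Since $\Box$ is self-adjoint, it commutes with $\Pi$.

Let $X=e^{ist}(v\,dt+\omega)$, with $s$ real, solve $\Box X=0$. Integration by parts over $Y$ gives $\K X=0$. Hence $dv=-is\omega$ and $\mathcal L_\omega g_Y=2isv\,g_Y$. It follows that $\delta_Ydv=3s^2v$, so $v$ is constant and $sv=0$. Thus $X\in\fk$, which proves the first claim.

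If $Fh=0$ and the exponent is imaginary, Proposition \ref{roots} gives $h=\K X+h_1$ with $h_1$ in the complexification of $E$. Since $\delta h_1=0$, we have $\Box X=0$. Therefore $X\in\fk+t\fk$.
\end{proof}

\section{The divergence-free gauge}\label{gaugesec}

For trace-free $h$ put $g_h=g_C(e^h\,\cdot\,,\cdot)$. Each conformal class contains exactly one such metric. Identify $(TM,g_h)$ with $(TM,g_C)$ by $e^{h/2}$. Then
\[
W^-(g_h)=\D h-Q(h),
\]
where $Q$ is a translation-invariant quasilinear expression of second order that vanishes quadratically at $h=0$.

Fix $\gamma\in(0,1)$. Let $\|h\|_t$ be the $C^{2,\gamma}$ norm on $[t-1,t+1]\times Y$; for sections of the target bundle of $\D$ we use $C^{0,\gamma}$. The space with \emph{weight} $\varpi(t)$ has norm $\sup_t\|h\|_t/\varpi(t)$. Let $C^{k,\gamma}_0$ denote the sections whose local norms tend to zero as $|t|\to\infty$. Small solutions of $W^-(g_h)=0$, $\delta h=0$ are smooth, and interior estimates bound all their derivatives by $\|h\|_t$.

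We use the following standard facts \cite{LM,MP} for $P=F$, $F^*$ or $\Box$, in the appropriate H\"older spaces. The real parts of the indicial roots form a discrete set; call other real numbers \emph{regular}.
\begin{enumerate}
\item[(L1)] If $\sigma$ is regular, $P$ is an isomorphism for the weight $e^{\sigma t}$.
\item[(L2)] Let $h=O(e^{\sigma_1t})$ and $Ph=O(e^{\sigma_2t})$ as $t\to\infty$, where $\sigma_2<\sigma_1$ is regular. Then, up to $O(e^{\sigma_2t})$, $h$ is a finite sum of exponential solutions with $\sigma_2<\mathrm{Re}\,\lambda\le\sigma_1$.
\item[(L3)] For small $\eta>0$, $P$ is onto for the weight $e^{\eta|t|}$. Its kernel is spanned by the exponential solutions with imaginary exponent.
\end{enumerate}

By Lemma \ref{imag}, on $\ker\Pi$ the inverses of $\Box$ for the weights $e^{\pm\eta t}$ agree on compactly supported data. The Green's operator therefore decays exponentially off the diagonal. Hence $\Box:C_0^{3,\gamma}\to C_0^{1,\gamma}$ is an isomorphism on $\ker\Pi$.

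Let $\Sl$ be the space of trace-free tensors on $M$ with $\delta h=0$ and zero flux.

\begin{proposition}\label{gauge}
Every self-dual end is equivalent to an end $g_h$ with $h\in\Sl\cap C_0^{2,\gamma}(M)$.
\end{proposition}

\begin{proof}
After cutting off $g-g_C$ far out, we may assume that $g$ is defined on $M$, is self-dual for large $t$, and is as close as we like to $g_C$ in $C_0^{2,\gamma}$.

Take small $X\in C_0^{3,\gamma}$ with $\Pi X=0$, and small $\zeta\in C_0^{2,\gamma}(\R,\fk)$. Let $k(t)$ be the path of isometries of $M$ with $k(0)=1$ and $k^{-1}\dot k=\zeta$, and put
\[
\psi(t,y)=k(t)\exp_{(t,y)}X .
\]
Then $d\psi=dk(t)\circ J$, where $J=d(\exp X)+dt\otimes\zeta$. Although $k(t)$ may be unbounded, the metric $\hat g=\psi^*g_C=J^*g_C$ is a smooth pointwise function of $X$, $\nabla X$ and $\zeta$.

Let $H$ be the $\hat g$-trace-free tensor for which $g$ is conformal to $\hat g(e^H\cdot,\cdot)$. Let $\hat n$ be the $\hat g$-unit normal of $Y_t$. Consider the equations
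\begin{equation}\label{gsys}
(1-\Pi)\,\delta_{\hat g}H=0,\qquad \int_{Y_t}H(\hat n,J^{-1}\zeta')\,dA_{\hat g}=0\quad(t\in\R,\ \zeta'\in\fk).
\end{equation}
The left sides define a smooth map of $(X,\zeta,g)$ into
\[
(C_0^{1,\gamma}\cap\ker\Pi)\times C_0^{2,\gamma}(\R,\fk^*).
\]
At $(0,0,g_C)$ the linearization of $H$ in $(X,\zeta)$ is $-\K X-\T\zeta$. So the linearization of \eqref{gsys} is triangular, with diagonal entries $-\Box$ and minus the flux of $\T\zeta$. Both are isomorphisms, and the implicit function theorem solves \eqref{gsys}.

The map $\psi$ is a local isometry from the complete metric $\hat g$ and is homotopic to the identity, so it is a diffeomorphism. For $\zeta''\in\fk$, the $\hat g$-Killing field $\psi^*\zeta''$ equals $J^{-1}\mathrm{Ad}_{k(t)}^{-1}\zeta''$ along $Y_t$. Its flux therefore vanishes for all $t$. Differentiating in $t$ and using the divergence theorem gives
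\[
\int_{Y_t}(\delta_{\hat g}H)(J^{-1}\zeta')\,|dt|_{\hat g}^{-1}\,dA_{\hat g}=0\qquad\text{for all }\zeta'\in\fk .
\]
By \eqref{gsys}, $\delta_{\hat g}H$ lies in $\fk$ on each slice. The pairing above is close to the $L^2$ inner product on $\fk$, so $\delta_{\hat g}H=0$.

Put $h=\psi_*H$. Then $\delta h=0$ and $\psi_*g$ is conformal to $g_h$. On each unit band, $\psi$ is an isometry composed with a map $C^{3,\gamma}$-close to the identity, so $h\in C_0^{2,\gamma}$. The flux of $h$ is constant and tends to zero, so it vanishes.
\end{proof}

\section{The center manifold}\label{cmsec}

Fix $\eta>0$ such that $F$ has no root with $0<|\mathrm{Re}\,\lambda|\le2\eta$. Let $\pi$ be the projection onto $E$ in $L^2([-1,1]\times Y)$. By (L3) and Lemma \ref{imag}, the map $(\D,\pi)$ is an isomorphism on $\Sl$ for the weights $e^{\eta|t|}$ and $e^{2\eta|t|}$.

\begin{proposition}\label{cm}
There are tensors $h_p\in\Sl$, depending continuously on $p\in E$, and a continuous flow $p\mapsto p(t)$ on $E$ with $h_{p(t)}=h_p(\cdot+t)$, such that:
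\begin{enumerate}
\item[(a)] $\|h_p-p\|_t\le C|p|^2e^{2\eta|t|}$;
\item[(b)] if $|p|$ is small, then $g_{h_p}$ is self-dual on $[-3,3]\times Y$;
\item[(c)] for each $h$ as in Proposition \ref{gauge}, there is $p$ with $p(t)\to0$ and $\|h-h_p\|_t=O(e^{-\eta t})$ as $t\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi$ be a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\varphi$ be a bump function on $(-1,1)$ with integral $1$. For small $\varepsilon>0$ put
\[
\widetilde Q(h)=\Big(\int_\R\varphi(t-s)\,\chi\big(\|h\|_s/\varepsilon\big)\,ds\Big)\,Q(h).
\]
This commutes with translations, and equals $Q(h)$ at time $t$ if $\|h\|_s\le\varepsilon$ for $|s-t|\le1$. Estimating the integrand for each $s$ gives
\begin{align*}
\|\widetilde Q(h)-\widetilde Q(h')\|_t&\le C\varepsilon\sup_{|s-t|\le2}\|h-h'\|_s,\\
\|\widetilde Q(h)\|_t&\le C\sup_{|s-t|\le2}\|h\|_s^2 .
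\end{align*}

By the contraction principle, the problem
\[
\D h=\widetilde Q(h),\qquad\pi h=p
\]
has a unique solution $h_p\in\Sl$ of weight $e^{\eta|t|}$, and it is Lipschitz in $p$. By uniqueness, a translate of $h_p$ is again such a solution. This defines the flow. Since $\|h_p\|_t\le C|p|e^{\eta|t|}$, the quadratic bound and the isomorphism for the weight $e^{2\eta|t|}$ give (a). Part (b) follows.

For (c), the tensor $u=\D h-\widetilde Q(h)$ is bounded and vanishes for large $t$. So it has weight $e^{-\eta t}$ on all of $M$. By (L1) and contraction, there is $v$ of that weight with
\[
Fv=\big(\widetilde Q(h+v)-\widetilde Q(h)-u,\ 0\big).
\]
As $v$ decays at $+\infty$, it has zero flux. Thus $h+v\in\Sl$ has weight $e^{\eta|t|}$ and solves the cutoff equation. It therefore equals some $h_p$.
\end{proof}

\begin{proposition}\label{noslow}
If $\kappa\ge0$ and $p(t)\to0$ as $t\to\infty$, then $p=0$.
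\end{proposition}

\begin{proof}
If $\kappa=1$, then $E=0$. Let $\kappa=0$. Tensors $B(t)$ that are spatial, trace-free and parallel on each slice form a closed subspace of $\Sl$ containing $E$. It is preserved by the iteration defining $h_p$, since $\D B=-\frac12\ddot B$ and $Q$ commutes with local translations of $Y$. Hence $g_{h_p}=dt^2+g(t)$, where $g(t)$ is parallel on $Y$ and has constant volume form.

The shape operator $K=\frac12g^{-1}\dot g$ is trace-free and parallel, so the Codazzi terms in the curvature vanish. The Gauss and Riccati equations then reduce self-duality to
\[
\dot K=-2\tf(K^2)
\]
for large $t$. Thus $K(t)$ stays in the algebra generated by one of its values, and $K$ and $g$ are diagonal in a fixed basis.

The eigenvalues of $K$ satisfy
\[
(k_1-k_2)^{\displaystyle\cdot}=2k_3(k_1-k_2),\qquad \dot g_{33}=2k_3\,g_{33}.
\]
So $(k_1-k_2)/g_{33}$ is constant. It tends to zero, hence it vanishes. By symmetry $K=0$. Therefore $h_p=0$ for large $t$, and $p=0$.
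\end{proof}

If $\kappa=-1$, translations act on $E$ by rotations, and we choose an invariant norm. Proposition \ref{cm}(a) gives $\big||p(s)|-|p|\big|\le C|p|^2$ for $|s|\le1$. Consequently, for small $p$,
\begin{equation}\label{drift}
\tfrac12|p|\le|p(t)|\le2|p|\qquad\text{for }|t|\le c/|p| .
\end{equation}

\section{The Chern--Simons functional}\label{CSsec}

\subsection{Finite-dimensional reduction}
Let $A_\flat$ be a flat $SO_0(5,1)$-connection on a closed oriented $3$-manifold $Y$, and let $d_\flat$ be its exterior derivative on $\fg$-valued forms. With $\langle x,y\rangle=-\mathrm{tr}(xy)$, put
\[
\CS(A_\flat+a)=\int_Y\big\langle a\wedge\big(d_\flat a+\tfrac13[a\wedge a]\big)\big\rangle .
\]
The differential of $\CS$ at $A$ is $2\int\langle\Omega_A\wedge\cdot\,\rangle$, where $\Omega_A$ is the curvature. The functional is invariant under gauge transformations near the identity.

Choose a Cartan involution in each fiber. This gives a positive definite metric, an adjoint $d_\flat^*$, and a space $\Ha\cong H^1(Y;\fg)$ of harmonic $1$-forms. Under the wedge pairing, coexact $1$-forms pair only with exact $2$-forms, and harmonic forms pair only with harmonic forms.

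For small $\xi\in\Ha$, the analytic implicit function theorem gives a unique small $a(\xi)\in\xi+\im d_\flat^*$ such that the curvature $\Omega(\xi)$ of $A_\flat+a(\xi)$ has no exact part. We define
\[
f(\xi)=\CS(A_\flat+a(\xi)).
\]
This function is analytic and is $O(|\xi|^3)$.

Let $A$ be near $A_\flat$ in the Sobolev space $H^3$. There is a unique small gauge transformation $e^v$, with $v\perp\ker d_\flat$, that carries $A$ to $A_\flat+a$ with $d_\flat^*a=0$. Let $\xi(A)$ be the harmonic part of $a$. It depends smoothly on $A$.

\begin{lemma}\label{kur}
In $L^2$ norms, $\|\Omega(\xi)\|\asymp|\nabla f(\xi)|$. For $A$ near $A_\flat$,
\[
|\nabla f(\xi(A))|\le C\|\Omega_A\|,\qquad|\CS(A)-f(\xi(A))|\le C\|\Omega_A\|^2 .
\]
\end{lemma}

\begin{proof}
We have $df(\xi)\xi'=2\int\langle\Omega(\xi)\wedge\xi'\rangle$, so $|\nabla f|$ is comparable to the harmonic part of $\Omega(\xi)$. The Bianchi identity $d_\flat\Omega=-[a\wedge\Omega]$ bounds the coexact part by $C|\xi|\,\|\Omega\|$. This proves the first claim.

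In the gauge above, write $a=a(\xi)+b$ with $b$ coexact. The exact part of the curvature is $d_\flat b$, plus terms bounded by a small multiple of $\|b\|$. Hence $\|b\|_{H^1}\le C\|\Omega_A\|$, and so $\|\Omega(\xi)\|\le C\|\Omega_A\|$. Finally $\int\langle\Omega(\xi)\wedge b\rangle=0$, which gives $|\CS(A)-f(\xi)|\le C\|b\|_{H^1}^2$.
\end{proof}

In particular, the flat connections near $A_\flat$ are, up to gauge, the $A_\flat+a(\xi)$ with $\nabla f(\xi)=0$. We will use \L ojasiewicz's inequality \cite{Loj}: there is $\theta\in(0,\frac12)$ such that $|f|^{1-\theta}\le C|\nabla f|$ near the origin.

\subsection{Self-dual metrics}
A metric $g$ on $M$ determines the tractor connection, an $SO_0(5,1)$-connection on $\R\oplus TM\oplus\R$ \cite{BEG}. We transfer it to a fixed bundle as in Section \ref{gaugesec}, and write $A(t)$ for its restriction to $Y_t$.

Its curvature $\Omega$ consists of $W$, with values in $\so(4)$, and the Cotton tensor, which is a multiple of $\delta W$. The Cotton part is nilpotent and does not contribute to $\langle\Omega\wedge\Omega\rangle$. Normalize $|W|$ as the norm of an $\so(4)$-valued $2$-form. For self-dual $g$, Stokes' theorem gives
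\[
\CS(A(t_2))-\CS(A(t_1))=\int_{[t_1,t_2]\times Y}|W|^2 .
\]
Define
\[
\Phi(t)=\tfrac12\int_{t-1}^{t+1}\CS(A(s))\,ds,\qquad w(t)^2=\tfrac12\int_{[t-1,t+1]\times Y}|W|^2 .
\]
Then
\begin{equation}\label{mono}
\Phi'=w^2,\qquad|\Phi(t)-\CS(A(t))|\le2w(t)^2 .
\end{equation}

A self-dual metric is Bach-flat, that is, $\D_{+,g}^*W^+=0$ \cite{Itoh}. This linear equation for $W^+$ is overdetermined elliptic. Under uniform bounds on $g$ and its derivatives, interior estimates therefore give
\begin{equation}\label{ell}
\sup_{Y_t}|\nabla^k\Omega|\le C_k\,w(t).
\end{equation}

These facts already yield a decay result with no curvature assumption on the cross-section.

\begin{proposition}\label{any}
Let $Y$ be any closed oriented $3$-manifold. Let $g$ be a self-dual metric on $[0,\infty)\times Y$ that is uniformly equivalent to a product metric and has all derivatives bounded. Then $\En(T)=O(T^{-1-\epsilon})$ for some $\epsilon>0$.
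\end{proposition}

\begin{proof}
Normalize $\CS$ using any reference connection. The $A(t)$ are bounded in every $C^k$, so $\Phi$ increases to a finite limit $\Phi_\infty$, and $w\to0$. By \eqref{ell} and \eqref{mono}, every subsequential limit of $A(t)$ is flat and has $\CS=\Phi_\infty$.

Near each such limit, Lemma \ref{kur} and \L ojasiewicz's inequality give $|\Phi-\Phi_\infty|^{1-\theta}\le Cw$. The set of limits is compact, so this holds for all large $t$ with a single $\theta<\frac12$. Integrating $\Phi'=w^2$ gives $\Phi_\infty-\Phi=O(t^{-1/(1-2\theta)})$.
\end{proof}

\subsection{The flow on the center manifold}
From now on $Y$ is hyperbolic, and $A_\flat$ is the connection induced by $g_C$. Since $\R\times\mathbb H^3$ is conformal to the universal cover of $S^4\setminus S^2$, the holonomy of $A_\flat$ is $\rho_0$. We have
\[
\fg=\so(3,1)\oplus(\R^{3,1}\otimes\R^2)\oplus\so(2),
\]
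and the identity component of the stabilizer of $A_\flat$ is $SO(2)$.

Take the Cartan involution given by the tautological timelike line in $\R^{3,1}$. Then $f$ is $SO(2)$-invariant, and changes sign under an orientation-reversing isometry of $Y$. By Calabi--Weil rigidity, $H^1(Y;\so(3,1))=0$. If also $b_1(Y)=0$, then $-1\in SO(2)$ acts on $\Ha$ as $-1$. In that case $f$ is even, so $\ell\ge4$.

Fix a small ball $\mathbb B=\{|p|\le r_0\}\subset E$. For $p\in\mathbb B$, apply the constructions above to $g_{h_p}$ at time $0$. This defines continuous functions $\Phi$, $w$, $\xi=\xi(A(0))$ and $r=|\xi|$ of $p$. We write $\Phi(t)$ for the value at $p(t)$, and similarly for the others.

\begin{lemma}\label{orbit}
We have $r\asymp|p|$, and every small element of $\Ha$ is $\xi(p)$ for some $p\in\mathbb B$. Moreover
\begin{equation}\label{basic}
|\Phi-f(\xi)|\le Cw^2,\qquad|\nabla f(\xi)|\le Cw .
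\end{equation}
Along an orbit in $\mathbb B$ there is a path $R(t)\in SO(2)$ with $R(0)=1$ and $|(R\xi)'|\le Cw$. In particular $|r'|\le Cw$.
\end{lemma}

\begin{proof}
On a conformally flat manifold, linearizing the tractor connection gives an isomorphism \cite{GG,Cap}
\[
\{h:\D h=\D_+h=0\}/\im\K\ \cong\ H^1(M;\fg).
\]
For a normal triple, the two equations say that $u=0$, $\dot\alpha=\curl\alpha=0$, $\curl\dot B=0$ and $\ddot B+\curl^2B+B=0$. The last two force $\curl B=0$. By Lemma \ref{normal}, the left side is thus $E$.

Proposition \ref{cm}(a) and elliptic estimates now give $\xi(p)=Lp+O(|p|^2)$, where $L:E\to\Ha$ is an isomorphism. The first two claims follow, the second by Brouwer's theorem.

The inequalities \eqref{basic} follow from Lemma \ref{kur}, \eqref{mono} and \eqref{ell}.

Finally, $\partial_tA=d_Av+\iota_{\partial_t}\Omega$, where $v$ is the $dt$-component of the connection. Two nearby connections in the slice $d_\flat^*a=0$ that differ by a small gauge transformation differ by an element of $SO(2)$. This follows from the uniqueness of the gauge $e^v$ above. So the first term moves $\xi$ along its $SO(2)$-orbit, and we choose $R$ to cancel that motion. The second term contributes $O(w)$ by \eqref{ell}.
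\end{proof}

The next lemma reverses the second inequality in \eqref{basic}.

\begin{lemma}\label{key}
On $\mathbb B$ we have $w\le C|\nabla f(\xi)|+Ce^{-c/r}$. In particular $w\le Cr^2$, and $w\le Cr^{\ell-1}$ if $\ell<\infty$.
\end{lemma}

\begin{proof}
Let $r$ and $\Theta=|\nabla f(\xi)|$ denote the values at time $0$. By \eqref{drift}, the orbit has size $O(r)$ for $|t|\le c/r$. For $0\le s\le c/r$ put
\[
I(s)=\int_{-s}^sw^2=\Phi(s)-\Phi(-s).
\]
By Lemma \ref{orbit} and the Cauchy--Schwarz inequality, $R\xi(\pm s)$ is within $C\sqrt{sI}$ of $\xi(0)$. The function $f$ is $SO(2)$-invariant, and its Hessian is $O(r)$ in the region concerned. Therefore
\[
|f(\xi(\pm s))-f(\xi(0))|\le C\Theta\sqrt{sI}+CrsI .
\]
Combine this with \eqref{basic} at the times $\pm s$, noting that $I'=w(s)^2+w(-s)^2$. We obtain
\[
I\le CI'+C\Theta\sqrt{sI}+CrsI .
\]
If $c$ is small, the last two terms can be absorbed, leaving $I\le C_1I'+C_1s\Theta^2$. Hence
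\[
(e^{-s/C_1}I)'\ge-se^{-s/C_1}\Theta^2 .
\]
Integrating from $1$ to $c/r$ gives $I(1)\le C\Theta^2+Ce^{-c/(C_1r)}$. Finally $w(0)^2\le I(1)$, by the definition of $w$.
\end{proof}

By \eqref{basic} and \L ojasiewicz's inequality, $|\Phi|^{1-\theta}\le Cw$ on $\mathbb B$. Suppose an orbit stays in $\mathbb B$ and has $\Phi<0$ on $[a,b]$. Then $w=\Phi'/w\le C\Phi'|\Phi|^{\theta-1}$ there, so
\begin{equation}\label{length}
\Phi'\ge c|\Phi|^{2-2\theta},\qquad r(a)\le r(b)+C|\Phi(a)|^\theta .
\end{equation}

The following compactness argument is familiar for analytic gradient flows; compare \cite{NS}.

\begin{lemma}\label{limit}
Suppose $p_n\to0$ and $\Phi(p_n)<0$. Then there is a nonzero orbit with $q(t)\to0$ as $t\to\infty$. For $t\geq0$, each $q(t)$ is a limit of points reached from the $p_n$ by flowing backward within $\mathbb B$.
\end{lemma}

\begin{proof}
Flow backward from $p_n$. By \eqref{length}, $\Phi$ decreases at a definite rate, so the orbit cannot stay in $\mathbb B$. Let it first reach $\partial\mathbb B$ at the point $q_n=p_n(-T_n)$. By \eqref{drift}, $T_n\to\infty$. Pass to a subsequence with $q_n\to q\in\partial\mathbb B$.

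The forward orbit of $q$ lies in $\mathbb B$ and has $\Phi\le0$. Apply \eqref{length} to the orbit of $q_n$ on $[t,T_n]$, and let $n\to\infty$. This gives $r(t)\le C|\Phi(t)|^\theta$ along the orbit of $q$. The first inequality in \eqref{length} forces $\Phi(t)\to0$. Hence $q(t)\to0$.
\end{proof}

\section{Completion of proofs}\label{proofsec}

Given a self-dual end, Propositions \ref{gauge} and \ref{cm} provide an equivalent end $g_h$ and a point $p$ such that
\begin{equation}\label{track}
\|h-h_p\|_t=O(e^{-\eta t}),\qquad p(t)\to0 .
\end{equation}
If $p=0$, the end is fast. By Proposition \ref{noslow}, this is always the case when $\kappa\ge0$.

\begin{proof}[Proof of Theorem \ref{hyp}]
Consider a nonzero orbit with $p(t)\to0$. Then $\Phi$ increases to $0$. For large $t$ it is strictly negative, since otherwise $w$ would eventually vanish and $r$ would be constant. By \eqref{length},
\begin{equation}\label{upper}
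|\Phi|=O(t^{-1/(1-2\theta)}),\qquad r\le C|\Phi|^\theta .
\end{equation}
By Lemma \ref{key}, $|r'|\le Cr^2$, so $r\ge c/t$.

If $f\ge0$ near the origin, then \eqref{basic} gives $-\Phi\le Cw^2=C\Phi'$. Thus $\Phi$ decays exponentially, and so does $r$, a contradiction. In this case, therefore, $p=0$ in \eqref{track} and every end is fast.

Otherwise $\ell<\infty$. Then $|r'|\le Cr^{\ell-1}$, which gives $r\ge ct^{-1/(\ell-2)}$. If $\Phi$ were $o(t^{-\ell/(\ell-2)})$, the Cauchy--Schwarz inequality on dyadic intervals would give
\[
r(t)\le C\int_t^\infty w\le C\sum_{j\ge0}(2^jt)^{1/2}|\Phi(2^jt)|^{1/2}=o(t^{-1/(\ell-2)}),
\]
which is impossible. For the end $g_{h_p}$ we have
\[
\En(t+1)\le|\Phi(t)|\le\En(t-1),\qquad\|h_p\|_t\asymp r(t).
\]
Together with \eqref{track}, \eqref{upper} and Lemma \ref{cap}, this shows that every end with $p\ne0$ is slow and satisfies (b).

Now suppose that $f$ takes negative values arbitrarily near $0$. Consider the semianalytic set on which $f<0$ and $\nabla f$ is radial. It accumulates at $0$, because it contains the minima of $f$ on arbitrarily small spheres. By the curve selection lemma \cite{Loj}, it contains an analytic arc tending to $0$. Along this arc, $-f\asymp|\xi|^N$ for some $N\geq3$ and $|\nabla f|\asymp|f|/|\xi|$. Hence $|\nabla f|^2\le C|\xi|\,|f|$ there.

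Choose $p_n\to0$ with $\xi(p_n)$ on the arc. By \eqref{basic} and Lemma \ref{key},
\[
\Phi(p_n)\le f+Cr|f|+Ce^{-c/r}<0
\]
for large $n$. Lemma \ref{limit} gives a nonzero orbit tending to $0$, and hence a slow end. This proves the first claim in (a).

It follows that all ends over both $Y$ and $\overline Y$ are fast exactly when $f\equiv0$. If $f\equiv0$, every $A_\flat+a(\xi)$ is flat, so every class is tangent to a path of representations. Conversely, if every class is tangent to a path of critical points of $f$, a leading term $f_\ell$ would have $\nabla f_\ell\equiv0$. So $f\equiv0$.

For (c), note that $\Phi=f_\ell(\xi)+O(r^{\ell+1})$ by \eqref{basic} and Lemma \ref{key}. Let $\varepsilon>0$ be small enough that $f_\ell$ takes a value below $-2\varepsilon$ on the unit sphere. Put
\[
U=\{\Phi+\varepsilon r^\ell<0\}.
\]
This set accumulates at $0$. We claim that it is invariant under the backward flow within $\mathbb B$, if first $\varepsilon$ and then $r_0$ are taken small.

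At a nonzero boundary point of $U$ we have $f_\ell(\xi/r)=-\varepsilon+O(r)$. \L ojasiewicz's inequality for $f_\ell$, along the compact unit sphere, gives
\[
w\ge c|\nabla f|\ge c\,\varepsilon^{1-\theta'}r^{\ell-1}
\]
for some $\theta'>0$, with $c$ independent of $\varepsilon$. Hence
\[
(\Phi+\varepsilon r^\ell)'\ge w\,(w-C\varepsilon r^{\ell-1})>0,
\]
which proves the claim.

Lemma \ref{limit} now gives a nonzero orbit in $\overline U$ tending to $0$. Along it $|\Phi|\asymp r^\ell$. Euler's identity for $f_\ell$ gives $|\nabla f|\ge cr^{\ell-1}$, so $w\asymp r^{\ell-1}$. Therefore
\[
\big(|\Phi|^{-(\ell-2)/\ell}\big)'\asymp1 .
\]
This gives $|\Phi|\asymp t^{-\ell/(\ell-2)}$ and $r\asymp t^{-1/(\ell-2)}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (c) follows from \eqref{track}, Proposition \ref{noslow} and Theorem \ref{hyp}(b), since $\ell\ge3$.

For (a), let $g_h$ be AC of order $\sigma$. All estimates below hold with all derivatives. We may assume that $\sigma<\tau$ and that $-\sigma$ is regular for $F$ and $\Box$. By (L1), there is $X_1=O(e^{-\sigma t})$ with $\Box X_1=\delta h$ for large $t$. Since $\D h=Q(h)$,
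\[
F(h-\K X_1)=O(e^{-2\sigma t}).
\]
Choose $\sigma'\in(\sigma,2\sigma)$ with $-\sigma'$ regular. By (L2) and Proposition \ref{roots},
\[
h=\K X+h_1+O(e^{-\sigma't}).
\]
Here $X=O(e^{-\sigma t})$, and $h_1$ is a combination of modes with decay rates in $(\sigma,\sigma')$.

Pull back by $\exp(-X)$ and rescale conformally. This replaces $h$ by $h-\K X+O(e^{-2\sigma t})$, which is $h_1+O(e^{-\sigma't})$. If $\sigma'<\tau$, then $h_1=0$ and the order has improved to $\sigma'$. After finitely many steps we reach $\sigma>\tau/2$. We then take $\sigma'$ slightly larger than $\tau$, and obtain $h=O(t^me^{-\tau t})$.

For (b), let $h_1$ be the real part of a mode of size $t^me^{-\tau t}$, built from a real eigensection. Choose $\sigma\in(\tau,2\tau)$ with $-\sigma$ regular. Let $\chi_T$ be a cutoff function that vanishes for $t\le T$ and equals $1$ for $t\ge T+1$. For large $T$, (L1) and the contraction principle give a solution of
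\[
Fv=\big(\chi_T\,Q(h_1+v),\ 0\big)
\]
of weight $e^{-\sigma t}$. Then $g_{h_1+v}$ is self-dual for $t\ge T+1$, and
\[
W^+=\D_+h_1+O(e^{-\sigma t}).
\]
Proposition \ref{roots}(c) gives the stated energy. Lemma \ref{cap} then excludes equivalent ends of higher order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sph}]
Let $S^k_\pm$ be the $(k+1)$-dimensional representations of the two factors $SU(2)_\pm$ of $\mathrm{Spin}(4)$, so that $\Lambda^2_\pm=S^2_\pm$. On $S^3$ the eigenspaces of $\curl$ with negative eigenvalue are as follows, for $k\ge0$ \cite{Folland,Higuchi}:
\begin{align*}
\beta&=-(k+3)\quad\text{on }S^k_+\otimes S^{k+4}_-,\\
\nu&=-(k+2)\quad\text{on }S^k_+\otimes S^{k+2}_- .
\end{align*}
In the second line, $k=0$ gives Killing forms and is excluded. To fix the signs, note that a constant self-dual $2$-form on $\R^4$ is $d(e^{2t}\zeta)$, where $\zeta$ is a Killing form with $\curl\zeta=2\zeta$. Trace-free quadratic expressions in these $\zeta$ have $\curl$ eigenvalue $3$.

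Thus $\tau$ is the least value of $k+2$ for which one of these spaces has a nonzero $\Gamma$-invariant vector. If $\Gamma_-$ is cyclic or dihedral, it preserves an axis. It then fixes a vector in $S^4_-$, and $\tau=2$.

In the remaining cases we use the classification of spherical space forms \cite{Wolf}. The group $\Gamma_+$ is cyclic, so it fixes a vector in $S^k_+$ for every even $k$. The group $\Gamma\cap SU(2)_-$ contains the quaternion group in the tetrahedral case. In the other two cases it is the binary octahedral or binary icosahedral group. The least $j>0$ for which $\Gamma_-$ fixes a vector in $S^j_-$ is $6$, $8$ or $12$, respectively.

Taking $k=j-4$ shows that $\tau\le j-2$. In the octahedral and icosahedral cases no smaller $k$ occurs, because the factor $S^{k+4}_-$ or $S^{k+2}_-$ must itself have an invariant vector. In the tetrahedral case, $k=0$ fails and odd $k$ is excluded by $-1\in\Gamma$. Hence $\tau=j-2$.

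Part (a) and its optimality follow from Theorem \ref{main}.

For (b), let $g$ have order $\sigma$, and suppose that $Z=O(e^{\sigma_1t})$. Interior estimates give the same bound for the derivatives of $Z$. So the operator of the cylinder satisfies
\[
F^*(Z,0)=O(e^{(\sigma_1-\sigma)t}).
\]
Apply (L2). The exponential solutions in the expansion have vanishing second component, because $(Z,0)$ does. They therefore solve $\D^*Z_0=0$.

By Proposition \ref{roots}(b), these solutions contain no powers of $t$, and no exponent lies strictly between $-\tau(\overline Y)$ and $\tau(Y)$. A term with exponent $\tau(Y)$ is excluded by hypothesis. Starting from $\sigma_1=\tau(Y)$, finitely many applications give $Z=O(e^{-\tau(\overline Y)t})$. Both endpoints are roots of $\D^*$, so the result is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
The first claim is Theorem \ref{main}(c). On a torus, each nonzero Fourier frequency $k$ contributes both eigenvalues $\pm|k|$ of $\curl$, on TT tensors and on coclosed $1$-forms. So $\tau=\sqrt\mu$ and $m=1$.
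\end{proof}

\section{Hyperbolic examples}\label{exsec}

We bound $\ell$ from above by finding a cohomology class that does not survive along a deformation of $\rho_0$.

\begin{lemma}\label{extend}
Let $\rho_s$ be a smooth path of representations of $\pi_1Y$ in $SO_0(5,1)$ through $\rho_0$. Let $R=\R[s]/(s^k)$, with $k\le\ell-2$, and let $\pi_1Y$ act on $\fg\otimes R$ by the Taylor expansion of $\rho_s$. Then reduction modulo $s$ maps $H^1(\pi_1Y;\fg\otimes R)$ onto $H^1(\pi_1Y;\fg)$.
\end{lemma}

\begin{proof}
After a gauge transformation, the corresponding flat connections are $A_s=A_\flat+a(\xi_s)$, where $\xi_s$ is smooth and $\xi_0=0$. By Lemma \ref{kur}, the analytic map $\Omega(\xi)$ vanishes to order $\ell-1$. For $\xi'\in\Ha$, the form $b_s=Da(\xi_s)\xi'$ satisfies $b_0=\xi'$ and
\[
d_{A_s}b_s=D\Omega(\xi_s)\xi'=O(s^k).
\]
Its Taylor expansion is thus a closed $\fg\otimes R$-valued form that reduces to $\xi'$.
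\end{proof}

\subsection{The manifolds}
Let $n\ge5$ with $n\equiv2\pmod3$, and let $L_n\subset\mathbb H^3$ be the compact right-angled L\"obell polyhedron \cite{Vesnin}. It has two $n$-gonal faces $N$ and $S$, and pentagonal faces labeled by $j\in\mathbb Z/2n$. Face $j$ is adjacent to $j\pm1$ and $j\pm2$. It is also adjacent to $N$ if $j$ is even, and to $S$ if $j$ is odd. The map $j\mapsto-j$ is realized by a reflection symmetry of $L_n$.

Let $G$ be the group generated by the reflections $r_i$ in the faces. Put
\[
\cA=\{N,\,0,\,1,\,-1\}\cup\{4,6,\dots,2n-4\},
\]
and let $\cB$ be the complementary set of faces. Color the faces by elements of $\mathbb F_2^2=\{0,a,b,c\}$ as follows:
\[
\begin{array}{c|ccccccccc|c}
i&N&S&-4&-3&-2&-1&0&1&2&3,\ 4,\ 5,\ \dots,\ 2n-5\\ \hline
\mathrm{col}(i)&0&0&c&a&b&0&a&b&a&b,a,c\ \text{repeated}
\end{array}
\]
Let $\Gamma$ be the kernel of the homomorphism
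\[
G\to\mathbb F_2^4,\qquad r_i\mapsto\big(1,\ \mathbf 1_{\cA}(i),\ \mathrm{col}(i)\big).
\]
Adjacent faces have distinct images, and three distinct vectors with first coordinate $1$ are linearly independent. So $\Gamma$ is torsion-free, and $Y_n=\mathbb H^3/\Gamma$ is a closed orientable hyperbolic manifold. Each $r_i$ induces an orientation-reversing isometry of $Y_n$.

For a $G$-module $V$ over $\R$,
\begin{equation}\label{split}
H^1(\Gamma;V)=\bigoplus_\chi H^1(G;V\otimes\chi),
\end{equation}
where $\chi$ runs over the characters of $G/\Gamma$. On any such module put $P_i=\frac12(1-r_i)$. By the presentation of $G$, a cocycle is a collection of vectors $z_i$ with
\begin{equation}\label{cocycle}
P_iz_i=z_i,\qquad P_jz_i=P_iz_j\quad\text{for adjacent }i,j .
\end{equation}
The coboundaries are the collections $z_i=P_iv$.

In particular, $H^1(G;\chi)=0$ if the set of faces with $\chi(r_i)=-1$ is empty or connected. Appendix \ref{conn} verifies this for all characters of $G/\Gamma$. Hence $Y_n$ is a rational homology sphere.

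For $V=\R^{3,1}$, the second condition in \eqref{cocycle} is automatic, so $\dim H^1(G;\R^{3,1})=2n-2$. By \eqref{split}, the $Y_n$ therefore include infinitely many distinct manifolds.

\subsection{The obstruction}
Let $e_i\in\R^{3,1}$ be the outward unit normals of the faces, and write $\R^{4,1}=\R^{3,1}\oplus\R e_*$ with $e_*$ a spacelike unit vector. Choose a set of pairwise nonadjacent faces, and replace $e_i$ by $e_i+se_*$ for each of them. Adjacent normals stay orthogonal. So the reflections in the new normals define a path of representations $\rho_s:G\to O(4,1)$, with $\rho_s(\Gamma)\subset SO_0(4,1)$.

The module $\R^{4,1}$ is a direct summand of $\fg$ under $SO_0(4,1)$. By Lemma \ref{extend} and \eqref{split}, we have $\ell\le k+1$ as soon as, for some $\chi$, a class in $H^1(G;\R^{4,1}\otimes\chi)$ fails to lift to $R=\R[s]/(s^k)$.

We record what \eqref{cocycle} says for the module $\R^{4,1}\otimes R\otimes\chi$. Call a face \emph{negative} or \emph{positive} according to the sign of $\chi(r_i)$. Then $P_i$ is the orthogonal projection onto $e_i^\perp$ if $i$ is negative, and onto $Re_i$ if $i$ is positive.
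\begin{enumerate}
\item[(i)] For two or three mutually adjacent negative faces, there is a unique $v$ with $z_i=P_iv$ on each of them. It exists because these reflections generate a finite group. It is unique because the lines $Re_i$ meet only in $0$.
\item[(ii)] For a positive face $j$ adjacent to a negative face $i$, the condition is $z_j=P_jz_i$. If $z_i=P_iv$, this says $z_j=P_jv$.
\item[(iii)] Two adjacent positive faces impose no condition.
\end{enumerate}

\begin{proposition}\label{l4}
For $Y_n$ we have $\ell=4$.
\end{proposition}

\begin{proof}
Since $b_1(Y_n)=0$, we have $\ell\ge4$. Take $k=3$, let $\chi$ be negative exactly on $\cA$, and deform the normals of the nonadjacent faces $N$ and $3$.

The adjacency graph of $\cA$ consists of a fan of triangles on $\{N,4,6,\dots,2n-4\}$, the edge $\{N,0\}$, and the triangle $\{0,1,-1\}$. By (i), a cocycle determines vectors $v_1$, $v_2$, $v_3$ on these three pieces, with
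\[
v_2-v_1=\mu\,e_N,\qquad v_3-v_2=\mu'e_0\qquad(\mu,\mu'\in R).
\]
The pair $(\mu,\mu')$ depends only on the cohomology class. Each of the faces $\pm3$ is adjacent both to the fan and to the triangle. So (ii) gives
\begin{equation}\label{two}
\mu\langle e_N,e_{\pm3}\rangle+\mu'\langle e_0,e_{\pm3}\rangle=0 .
\end{equation}

Conversely, every solution of \eqref{two} comes from a cocycle. Indeed, take $v_1=0$, and define $z_j$ on $\cB$ by (ii). Apart from $\pm3$, the only faces of $\cB$ with neighbors in more than one piece are $\pm2$. Their normals are orthogonal to $e_N$ and $e_0$, so they impose no condition.

At $s=0$ the reflection symmetry gives
\[
\langle e_N,e_{3}\rangle=\langle e_N,e_{-3}\rangle=:x,\qquad\langle e_0,e_{3}\rangle=\langle e_0,e_{-3}\rangle=:y .
\]
Here $y\ne0$, because nonadjacent faces of a right-angled polyhedron lie in disjoint planes. The two equations \eqref{two} coincide, so there is a class with $\mu\neq0$.

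Over $R$ the equations become
\[
\mu(x+s^2)+\mu'y=0,\qquad\mu x+\mu'y=0 .
\]
Thus $s^2\mu=0$ in $\R[s]/(s^3)$, and $\mu$ vanishes modulo $s$. The class does not lift, so $\ell\le4$.
\end{proof}

\begin{proposition}\label{l3}
For the finite cover $Y_n'=\mathbb H^3/[G,G]$ of $Y_n$ we have $\ell=3$.
\end{proposition}

\begin{proof}
Now \eqref{split} holds with the sum over all characters of $G$. Take $k=2$, let $\chi$ be positive exactly on the even pentagons, and deform only $e_0$.

By (i), a cocycle determines a single vector $v$ on $S$ and the odd pentagons. The vector $y=z_N-P_Nv$ depends only on the cohomology class. By (ii), it is orthogonal to the normal of every even pentagon.

At $s=0$ there is a cocycle with $z_N=e_*$ and all other $z_i=0$, for which $y=e_*$. A lift would have $y=e_*+sy_1$. In terms of the undeformed normals, this requires
\[
\langle y_1,e_0\rangle=-1,\qquad\langle y_1,e_2\rangle=\langle y_1,e_4\rangle=\langle y_1,e_6\rangle=0 .
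\]
But $e_2,e_4,e_6$ span the three-dimensional space $e_N^\perp\subset\R^{3,1}$, which contains $e_0$. So there is no lift, and $\ell\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
The manifolds $Y_n$ and $Y_n'$ have orientation-reversing isometries, so $f_\ell$ takes both signs. Apply Theorem \ref{hyp}(c), using Propositions \ref{l4} and \ref{l3}.
\end{proof}

\appendix

\section{Connectedness of the color classes}\label{conn}

For $x\in\{a,b,c\}$, let $\cA_x$ and $\cB_x$ be the faces in $\cA$ and $\cB$ with color $0$ or $x$. The negative sets of the characters of $G/\Gamma$ are the empty set, the set of all faces, $\cA$, $\cB$, and the twelve sets
\begin{align*}
\mathrm{I}&=\cA_x\cup\cB_x,&\mathrm{II}&=(\cA\setminus\cA_x)\cup(\cB\setminus\cB_x),\\
\mathrm{III}&=\cA_x\cup(\cB\setminus\cB_x),&\mathrm{IV}&=(\cA\setminus\cA_x)\cup\cB_x .
\end{align*}
The sets $\cA$ and $\cB$ are connected by inspection.

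In the periodic range $3\le j\le2n-5$, even faces lie in $\cA$ and odd faces lie in $\cB$. Any three consecutive faces there carry all three nonzero colors. Consider a face with $5\le j\le2n-6$ in one of the twelve sets.

In a set of type I, it is adjacent to $N$ or $S$. In type III, either it is even and adjacent to $N$, or it has an even neighbor of color $x$. Type IV is the same with $S$ and odd neighbors. In type II, consecutive members of the periodic range differ by at most $2$, so that whole part of the set is connected.

It remains to join the members that lie among the twelve faces $N,S,-5,\dots,4$. The following walks do so. A symbol $*$ denotes passage through the periodic range.
\[
\begin{array}{c|c|l}
x&\text{type}&\text{walk}\\ \hline
a&\mathrm{I}&4,\,N,\,2,\,0,\,-1,\,S,\,-3\\
&\mathrm{II}&1,\,3,\,*,\,-5,\,-4,\,-2\\
&\mathrm{III}&3,\,4,\,N,\,-6,\,-5,\,-6,\,N,\,0,\,-1,\,-2\\
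&\mathrm{IV}&2,\,1,\,S,\,-3,\,-4\\ \hline
b&\mathrm{I}&N,\,-2,\,-1,\,1,\,3,\,S\\
&\mathrm{II}&0,\,2,\,4,\,*,\,-5,\,-4,\,-3\\
&\mathrm{III}&N,\,2,\,1,\,-1,\,-3,\,-5\\
&\mathrm{IV}&0,\,-2,\,-4,\,-6,\,-7,\,S,\,3,\,4\\ \hline
c&\mathrm{I}&N,\,-4,\,-5,\,S,\,-1\\
&\mathrm{II}&4,\,3,\,2,\,1,\,0,\,-2,\,-3\\
&\mathrm{III}&3,\,2,\,N,\,-4,\,-3,\,-2,\,-1\\
&\mathrm{IV}&0,\,1,\,S,\,-5,\,S,\,5,\,4
\end{array}
\]
The faces $-7,-6,-5$ have colors $b,a,c$. For $n=5$ they coincide with $3,4,5$.

\section{Comparison of cylindrical coordinates}

\begin{lemma}\label{cap}
If $t$ and $t'$ are the coordinates of two equivalent ends, then $t'/t\to1$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Discard compact pieces, so that each metric is $(1+\epsilon)$-bilipschitz to its cylinder. We use the conformal invariance of $\int|dv|^4\,dV$.

For large $T$ put $a=\min_{Y_T}t'$ and $v=\min(t',(1+\epsilon)a)$. Then $\int|dv|^4\le Ca$. The set $\{t'\le a\}$ is connected, so it meets every $Y_s$ with $T-1\le s\le T$. Suppose each of these slices also met $\{t'\ge(1+\epsilon)a\}$. Morrey's inequality on the three-dimensional slices would then give $\int|dv|^4\ge c(\epsilon a)^4$, which is impossible for large $a$.

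So one of these slices lies in $\{t'<(1+\epsilon)a\}$. It separates the end, and hence $t\ge T-1$ wherever $t'=(1+\epsilon)a$.

The function $u=\min(t,T-1)$ therefore increases by $T-O(1)$ along each $t'$-line, within length $(1+\epsilon)a$. Apply H\"older's inequality on these lines, and compare with a direct computation in the coordinate $t$:
\[
(1-C\epsilon)\vol(Y)\,T^4a^{-3}\le\int|du|^4\le(1+C\epsilon)\vol(Y)\,T .
\]
Thus $a\ge(1-C\epsilon)T$ for large $T$. Exchanging $t$ and $t'$ finishes the proof.
\end{proof}

\end{document}
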